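# The Alspach–Rosenfeld Conjecture for Highly Connected Cubic Graphs

Claude

*Autonomous unpublished manuscript*

*Abstract.* Alspach and Rosenfeld conjectured in 1986 that the prism over every 3-connected cubic graph is the union of two Hamiltonian cycles. We prove this for every cubic graph whose cyclic edge-connectivity exceeds an absolute constant. For lower connectivity the conjecture remains open.

## 1. Introduction

The *prism* over a graph $G$ consists of two copies of $G$, its *layers* $0$ and $1$, together with a *vertical* edge between the two copies of each vertex. When $G$ is cubic, its prism is four-regular. A *Hamiltonian decomposition* of the prism is a partition of its edges into two Hamiltonian cycles.

Interest in prisms began with Barnette's conjecture that all simple four-dimensional polytopes are Hamiltonian. Moshe Rosenfeld and David Barnette showed in [RB], assuming the Four Colour Theorem, that the prism over a 3-connected planar cubic graph is Hamiltonian. Herbert Fleischner removed that assumption in [F], and P. Paulraja removed planarity in [P].

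In 1986, Brian Alspach and Rosenfeld conjectured in [AR] that the prism over every 3-connected cubic graph has a Hamiltonian decomposition. They verified this for graphs with a perfect one-factorisation.

Čada, Kaiser, Rosenfeld, and Ryjáček proved the conjecture in [CKRR] for bipartite planar graphs and for the duals of kleetopes. Rosenfeld and Ziqing Xiang added cubic Halin graphs, generalised Halin graphs of order $4k+2$, and several other families in [RX], where the problem is surveyed.

All of these results require a special colouring, embedding, or construction of the graph. To our knowledge, no connectivity hypothesis, however strong, was known to suffice by itself.

We show that one does. The conjecture holds for all cyclically $10^{29}$-edge-connected cubic graphs, with no assumption of Hamiltonicity or three-edge-colourability. For three-edge-colourable graphs, the constant drops to $2004$. For each fixed $k$, a positive proportion of all large cubic graphs are cyclically $k$-edge-connected ([W]).

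This falls short of the full conjecture. In particular, it says nothing about planar graphs, whose cyclic edge-connectivity is at most five.

## 2. Preliminaries

Throughout, $G$ is a finite simple connected cubic graph. Auxiliary graphs may have loops and multiple edges.

We call $G$ *cyclically $k$-edge-connected* if it contains two disjoint cycles and every cut with fewer than $k$ edges has a side which spans a forest. It is standard that $G$ then has girth at least $k$, and that it is 3-connected when $k\ge3$.

A *frame* $F$ of $G$ is a union of disjoint even cycles such that every component of $G-V(F)$ is a tree. We label the edges of each cycle of $F$ alternately $0$ and $1$.

A *fragment* is either an edge outside $F$ with both ends on $F$, or a component of $G-V(F)$ together with all edges leaving it. Thus a fragment is a tree whose leaves are its vertices on $F$. Every vertex of $F$ lies in exactly one fragment.

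A *link* is a path between two leaves of a fragment. Suppose that one link has been chosen in each fragment, and that every cycle of $F$ meets a chosen link. The ends of these links cut $F$ into paths. The *link graph* $J$ has the chosen links as its vertices and these paths as its edges. It is four-regular. We assume that it is connected, and we write $n$ for its order.

Let $m$ be a vertex of $J$, that is, a link with ends $u$ and $v$. Its four half-edges are $u_0,u_1,v_0,v_1$, where $u_i$ is the edge of $F$ at $u$ labelled $i$. They can be paired in three ways, the *transitions*
$$f=\{u_0u_1,\,v_0v_1\},\qquad x=\{u_0v_0,\,u_1v_1\},\qquad y=\{u_0v_1,\,u_1v_0\}.$$
Two Euler tours of $J$ are *complementary* if at every vertex one of them uses $f$ and the other uses $x$.

The following description of Euler tours is Bouchet's isotropic system ([B]).

Let $P_m$ be the space over $\mathbb F_2$ of even sets of half-edges at $m$, modulo the full set. Its nonzero elements are $f$, $x$, and $y=f+x$. Put $q(\alpha f+\beta x)=\alpha\beta$. The bilinear form $\langle\cdot,\cdot\rangle$ associated with the quadratic form $q$ is the parity of the intersection of two sets. Let $P$ be the orthogonal sum of all $P_m$. For a set of vertices $c$, let $P_c$ be the sum over $m\in c$.

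A subspace is *isotropic* if the bilinear form vanishes on it, *singular* if $q$ does, and *Lagrangian* if it equals its orthogonal complement.

The cycle space of $J$ maps linearly to $P$, with kernel $\{\varnothing,E(J)\}$. Its image $\Lambda$ has dimension $n$. It is isotropic because every edge has two ends, and so it is Lagrangian.

Given a transition $\tau_m$ at every vertex, the edge sets which map into $T=\bigoplus_m\mathbb F_2\tau_m$ are the unions of the closed trails determined by these transitions. Hence the transitions determine an Euler tour if and only if $\Lambda\cap T=0$.

We call $J$ *twisted* if $\Lambda$ is not singular.

We call $J$ *robust* if $n\ge4000$ and every cut with fewer than $2000$ edges has a side which spans a forest. At least $2j+2$ edges leave a forest on $j$ vertices of $J$, so that side has fewer than $1000$ vertices. At most $2j$ edges leave a cycle on $j$ vertices. It follows that a robust $J$ has girth at least $1000$.

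Besides Petersen's theorem that a bridgeless cubic multigraph has a two-factor, we use three known results.

**(a)** In a graph of maximum degree at most $\Delta$, any family of disjoint vertex sets of size $2\Delta$ has an independent transversal. ([H])

**(b)** Every $10td(d+1)$-connected simple graph contains $t$ edge-disjoint spanning subgraphs which are generically rigid in $\mathbb R^d$. Hence its $d$-dimensional rigidity matroid has $t$ disjoint bases, and every base of it is a $d$-connected spanning subgraph. ([GJKV])

**(c)** If a matroid has $t$ disjoint bases and its elements are partitioned into classes of size at most $t$, then some base meets each class at most once. This follows from Edmonds's matroid intersection polytope theorem ([E]), applied to the average of the $t$ bases.

## 3. A Proof of the Conjecture for Highly Connected Graphs

The argument has two halves. Lemmas 1–3 show that a robust twisted link graph yields a Hamiltonian decomposition. Lemmas 4 and 5 construct such a link graph.

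The first lemma is a variant of the encoding of decompositions by even cycles used in [CKRR].

*Lemma 1.* If $J$ has two complementary Euler tours, then the prism over $G$ has a Hamiltonian decomposition.

*Proof.* Colour a chosen link red if the first tour uses $x$ there, and blue otherwise.

Direct the other edges of each fragment away from its link. An inner vertex of the link has one outgoing edge, which receives the colour opposite to that of the link. Every other inner vertex of the fragment has two outgoing edges, and we colour one red and one blue.

In the prism, give both copies of each of these edges its colour. Colour an edge of $F$ labelled $i$ red in layer $i$ and blue in the other layer. At each vertex of $G$, both copies now have two edges of one colour and one edge of the other. Give the vertical edge the latter colour. Both colour classes are then two-factors.

The red directed edges form disjoint paths. Each starts at a vertex with a red vertical edge and ends on $F$. The two copies of such a path, with that vertical edge, form a red path between the two copies of its last vertex.

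So at every vertex of $F$ other than the ends of red links, the red two-factor crosses between the layers and continues along $F$. At a red link, it joins $u_0$ to $v_0$ and $u_1$ to $v_1$. This accounts for all red edges. The red two-factor therefore traces the first Euler tour, and it is a single cycle.

Exchanging the layers, we see likewise that the blue two-factor traces the second tour. $\square$

Next we describe the obstruction to complementary tours. This is a linear delta-matroid parity problem, and Lemma 2 is a form of the minimax theorem of Geelen, Iwata, and Murota ([GIM]), which extends Lovász's matroid parity theorem ([L]). Jackson applied ideas of this kind to compatible Euler tours in [J]. We include a direct proof of the form that we need.

*Lemma 2.* Suppose that $J$ is twisted and has no complementary Euler tours. Then there are a partition of $V(J)$ into $p\ge2$ parts $c$ and subspaces $A_c\subseteq P_c$, with $\dim A_c=1$ whenever $|c|=1$, such that $A=\bigoplus_cA_c$ satisfies
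$$\operatorname{codim}_\Lambda(\Lambda\cap A)+\operatorname{codim}_\Lambda(\Lambda\cap A^\perp)\le p-1.$$

*Proof.* Let $V=P\oplus P$, with $q(r,b)=q(r)+q(b)$, and define $V_m$ and $V_c$ similarly. The subspace $\Gamma_0=\Lambda\oplus\Lambda$ is Lagrangian and not singular.

Extend scalars to the field of rational functions over $\mathbb F_2$ in indeterminates $t_m$ and $t'_m$. Call a subspace *constant* if it is spanned by vectors defined over $\mathbb F_2$.

Write $(\alpha,\beta,\alpha',\beta')$ for the vector $(\alpha f+\beta x,\ \alpha'f+\beta'x)$ of $V_m$. Consider the singular planes
$$L_m(z)=\{(\alpha,z\beta',z\alpha,\beta')\},\qquad L_m(\infty)=\{(0,\beta,\alpha',0)\}.$$
Any two of them meet trivially. The plane $L_m(0)$ is spanned by $(f,0)$ and $(0,x)$, and $L_m(\infty)$ by $(x,0)$ and $(0,f)$.

Put $L(t)=\bigoplus_mL_m(t_m)$. For a constant Lagrangian $\Gamma$, let $\delta(\Gamma)=\dim(\Gamma\cap L(t))$.

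We will use one observation twice. Fix one of the above planes $L_j$ at every vertex $j\ne m$. Then the projection $\Pi$ of $\Gamma\cap(V_m\oplus\bigoplus_{j\ne m}L_j)$ to $V_m$ is isotropic, since $\Gamma$ and all $L_j$ are.

*Step 1.* We show that $\delta(\Gamma_0)\ge1$.

Suppose that $\Gamma_0\cap L(t)=0$, and consider $\Pi$ at some vertex $m$. It meets $L_m(t_m)$ trivially.

Suppose that $\Pi$ contains nonzero vectors $(\alpha,0,0,\beta')$ and $(0,\beta,\alpha',0)$. Since they are orthogonal, $(\beta,\alpha')$ is proportional to $(\beta',\alpha)$. Then a nontrivial combination of them lies in $L_m(t_m)$, which is impossible.

Hence we can replace $t_m$ with $0$ or $\infty$ and keep the intersection trivial. Doing so at every vertex in turn, we obtain two complementary Euler tours, a contradiction.

*Step 2.* We raise $\delta$ as far as we can.

Let $\Gamma$ be a constant Lagrangian, and suppose that $S$ is a constant singular hyperplane of $\Gamma$ containing $\Gamma\cap L(t)$. Counting dimensions gives
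$$\dim(S^\perp\cap L(t))=\delta(\Gamma)+1.$$
By Witt's theorem, $S^\perp/S$ is a hyperbolic plane over $\mathbb F_2$. It has exactly two singular lines, both of them constant. Since $L(t)$ is singular, $S^\perp\cap L(t)$ lies in the preimage $\Gamma'$ of one of them. Thus $\Gamma'$ is a constant singular Lagrangian containing $S$, with $\delta(\Gamma')=\delta(\Gamma)+1$.

The restriction of $q$ to $\Gamma_0$ is the square of a nonzero linear functional defined over $\mathbb F_2$. Its kernel can serve as $S$, so the operation applies to $\Gamma_0$. Repeat it for as long as possible.

After $s\ge1$ operations, we reach a constant singular Lagrangian $\Gamma$ such that
$$\delta(\Gamma)\ge s+1,\qquad \dim(\Gamma\cap\Gamma_0)\ge2n-s,$$
and such that $W=\Gamma\cap L(t)$ lies in no proper constant subspace of $\Gamma$.

*Step 3.* We show that $\Gamma$ splits into $\delta(\Gamma)$ summands.

Let $W_m=\{w\in W:w_m=0\}$. If $W_m=W$, then every vector of $\Gamma$ vanishes at $m$. So $\Gamma=\Gamma^\perp$ contains $V_m$, which is not isotropic.

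If $W_m$ has codimension two in $W$, then $\Pi=L_m(t_m)$. Replacing $t_m$ with $t'_m$ then shrinks the intersection to $W_m$. This is impossible, because the replacement is induced by a field automorphism.

So every $W_m$ is a hyperplane of $W$. Put two vertices in the same part when their hyperplanes coincide.

The projection of $W$ to $V_c$ is a line. Let it be spanned by a vector $g_c(t)$ whose entries are polynomials over $\mathbb F_2$ in the $t_m$. Let $\Gamma_c\subseteq V_c$ be the span of the coefficient vectors of $g_c$. Since $\bigoplus_c\Gamma_c$ is constant and contains $W$, it contains $\Gamma$.

We claim that $\Gamma_c$ is isotropic. Consider the tuples $u$ with $u_m\in\{t_m,t'_m\}$ for all $m$. By symmetry, each space $\Gamma\cap L(u)$ determines the same partition, and its projection to $V_c$ is spanned by $g_c(u)$.

For $m\notin c$, some vector of $\Gamma\cap L(u)$ vanishes at $m$ but not on $c$. It stays in the intersection when $u_m$ is changed. Hence the line spanned by $g_c(u)$ depends only on the entries of $u$ in $c$.

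Let $u$ agree with $t'$ on $c$ and with $t$ elsewhere. There are vectors $w\in\Gamma\cap L(t)$ and $w'\in\Gamma\cap L(u)$ which project to $g_c(t)$ and $g_c(t')$. They are orthogonal. So are their components at each $m\notin c$, as both lie in $L_m(t_m)$. Thus $\langle g_c(t),g_c(t')\rangle=0$, and comparing coefficients proves the claim.

By dimension, $\Gamma=\bigoplus_c\Gamma_c$ and each $\Gamma_c$ is Lagrangian in $V_c$. Then $W$ is the direct sum of its projections. So the number of parts is $p=\delta(\Gamma)\ge s+1\ge2$.

*Step 4.* Put $A_c=\{r+b:(r,b)\in\Gamma_c\}$. Since $\Gamma_c$ is Lagrangian, the orthogonal complement of $A_c$ in $P_c$ is $\{r:(r,r)\in\Gamma_c\}$. Applying the map $(r,b)\mapsto r+b$ to $\Gamma\cap\Gamma_0$, we get
$$2n-s\le\dim(\Lambda\cap A)+\dim(\Lambda\cap A^\perp).$$
This gives the required inequality.

Finally, let $c=\{m\}$. A constant singular plane in $V_m$ is either spanned by $(r,0)$ and $(0,b)$ with $r,b\in\{f,x\}$, or it is the graph of an isometry of $P_m$. There are two isometries, the identity and the exchange of $f$ and $x$.

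Three of these six planes are $L_m(0)$, $L_m(\infty)$, and $L_m(1)$. They cannot be $\Gamma_c$, which meets $L_m(t_m)$ nontrivially. For the other three, $A_c$ is spanned by $f$, $x$, or $y$. $\square$

Connectivity rules this obstruction out.

*Lemma 3.* A robust twisted link graph has two complementary Euler tours.

*Proof.* Suppose not, and take the partition and subspaces of Lemma 2. Let $B_c$ be the orthogonal complement of $A_c$ in $P_c$, and let $B=A^\perp$. Write $\kappa$ for the sum of the two codimensions. We will show that $\kappa\ge p$.

Call a part *small* if it has at most $24$ vertices, and *large* otherwise. Let there be $p_1$ small parts and $p_2$ large ones.

For each small part $c$, we can choose transitions $\tau_m$ at its vertices so that $T_c=\bigoplus_{m\in c}\mathbb F_2\tau_m$ satisfies
$$\dim(A_c\cap T_c)+\dim(B_c\cap T_c)\ge2.$$
Indeed, by symmetry we may assume that $\dim B_c\le|c|$. If $B_c=0$, then $|c|\ge2$ and any choice works. Otherwise choose $T_c$ to contain a nonzero vector of $B_c$, and note that
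$$\dim(A_c\cap T_c)=|c|-\dim B_c+\dim(B_c\cap T_c)\ge1.$$

Let $T$ be the sum of the $T_c$. Split every vertex of every small part into two *passes* according to its transition, and suppress the passes. The result $J'$ is a four-regular graph on the vertices of the large parts, possibly together with some *circles* which have no vertices. We refer to the edges of $J'$ as *strands*.

A strand is *crossing* if it joins two different parts. A *piece* is either a circle or a component of the subgraph of $J'$ induced by one large part. Let there be $e$ crossing strands and $N$ pieces, and let $J'$ have $\nu$ components, circles included.

The space $\Lambda'=\Lambda\cap T^\perp$ is the image of the cycle space of $J'$. The space $\Lambda\cap T$ is the image of the unions of components of $J'$, so it has dimension $\nu-1$.

Let $\Lambda'_A$ consist of the vectors of $\Lambda'$ whose component in every large part $c$ lies in $A_c$. Define $\Lambda'_B$ similarly.

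The space $\Lambda\cap(B\cap T)^\perp$ has codimension at least $\dim(B\cap T)-(\nu-1)$ in $\Lambda$. It contains both $\Lambda\cap A$ and $\Lambda'$, whose intersection lies in $\Lambda'_A$. Therefore
$$\operatorname{codim}_\Lambda(\Lambda\cap A)\ge\dim(B\cap T)-(\nu-1)+\operatorname{codim}_{\Lambda'}\Lambda'_A.$$
Adding the same inequality with $A$ and $B$ exchanged, we obtain
$$\kappa\ge2p_1-2(\nu-1)+\operatorname{codim}_{\Lambda'}\Lambda'_A+\operatorname{codim}_{\Lambda'}\Lambda'_B.\tag{1}$$

Assign distinct elements $z_c$ of an extension field of $\mathbb F_2$ to the large parts. Over that field, consider the bilinear form
$$\omega(r,r')=\sum_{c\text{ large}}z_c\langle r_c,r'_c\rangle$$
on $\Lambda'$. It vanishes on $\Lambda'_A\times\Lambda'_B$. So the two codimensions in (1) add up to at least its rank.

Let us compute that rank. Pulled back to the cycle space of $J'$, the form is $\sum_a w_a\varphi_a\varphi'_a$. Here $a$ runs over the crossing strands, and $w_a=z_c+z_d\ne0$ when $a$ joins $c$ to $d$. Thus we may work in the cycle space of the graph obtained by contracting all pieces, which has dimension $e-N+\nu$.

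The radical of the form consists of the vectors in that space of the shape $\varphi_a=(h_X+h_Y)/w_a$, where $h$ is a function on the pieces and $a$ joins $X$ to $Y$. Such a vector lies in the cycle space exactly when $h$ is in the kernel of the $N\times N$ Laplacian matrix with edge weights $1/w_a$. Let $\rho$ be the rank of that matrix.

The functions $h$ which give $\varphi=0$ form a space of dimension $\nu$. So the radical has dimension $N-\rho-\nu$, and
$$\operatorname{rank}\omega=e-2N+2\nu+\rho.$$
By (1), it now suffices to prove that the integer
$$\Sigma=p_1+2+e-2N+\rho$$
is at least $p_2$.

For a piece $X$, let $\gamma(X)$ be the number of crossing strands at $X$. Let $\sigma(X)$ be the number of passes on all strands with an end in $X$, or on $X$ itself if it is a circle. There are at most $48p_1$ passes, and each is counted at most twice.

Give $X$ the *charge* $\gamma/2-2+\sigma/192$. The total charge is at most $e-2N+p_1/2$.

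Call a piece *light* if it is a single vertex without a loop. Let every other piece send $1/12$ along each of its crossing strands. We consider three cases.

*Case 1.* $X$ is light. Its initial charge is $\sigma/192$.

If some strand joins it to a piece which is not light, then it receives $1/12$. If two strands join it to the same light piece, then they form a closed trail of $J$. So $\sigma\ge998$ by the girth bound.

Otherwise $X$ is joined to four distinct light pieces, and its row of the Laplacian has nonzero entries in their columns. The column of a light piece has at most five nonzero entries. Repeatedly pick a row of this kind and one of its four columns, and discard all rows which are nonzero in that column. The chosen rows and columns form a triangular submatrix with nonzero diagonal. Hence $\rho$ suffices to give each such piece an additional $1/5$.

So every light piece ends up with at least $1/12$.

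*Case 2.* $X$ is a tree on $j\ge2$ vertices. Then $\gamma=2j+2$, and $X$ keeps at least $(5j-7)/6\ge j/12$.

*Case 3.* $X$ contains a cycle or is a circle. If $\gamma+2\sigma\ge2000$, then $X$ keeps at least $(\gamma+2\sigma)/384-2>2$.

Otherwise call $X$ *exceptional*. Let $U$ be the set of all vertices of $J$ visited by $X$, including the split vertices on its internal strands. It spans a cycle, and at most $\gamma+2\sigma<2000$ edges leave it. So fewer than $1000$ vertices lie outside $U$. Since also $\sigma<1000$, the piece $X$ contains more than half of all vertices of $J$.

Thus at most one piece is exceptional. It keeps at least $-2$, and we cover this with the term $2$ in $\Sigma$.

Now every piece holds a nonnegative amount. Every large part without an exceptional piece holds at least $2$, either by Case 3 or because it has at least $25$ vertices. Hence
$$\Sigma\ge p_1/2+2\max(p_2-1,\,0).$$
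This gives $\Sigma\ge p_2$ unless $p_2=1$. In that case $p_1\ge1$, so the integer $\Sigma$ is positive, as required. $\square$

We turn to the construction of the link graph. In Lemmas 4 and 5, let $k=10^{29}$ and let $G$ be cyclically $k$-edge-connected.

As in the proofs that prisms are Hamiltonian ([P, CKRR]), we take our even cycles from a bipartite subgraph. The additional difficulty is to keep the fragments small.

*Lemma 4.* The graph $G$ has a frame $F$ each of whose fragments has at most $2500$ inner vertices. If $G$ is bipartite, then $F$ can be chosen not to be spanning.

*Proof.* Suppose first that $G$ is bipartite, and delete one vertex $a$. What remains is a subdivision of a bridgeless cubic multigraph. A two-factor of that multigraph gives a frame which misses $a$ and possibly some of its neighbours, and no other vertices.

In general, colour the vertices with two colours so as to maximise the number of bichromatic edges. Then at least half of the edges of every cut are bichromatic. This has three consequences.

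First, the monochromatic edges form a matching. Let $D$ be the set of their ends.

Second, no path of two bichromatic edges lies in $D$, since three of the five edges leaving it would be monochromatic. So $G[D]$ consists of paths and cycles in which monochromatic and bichromatic edges alternate. We call its bichromatic edges *joints*.

Third, the bichromatic edges form a connected bridgeless bipartite graph, whose vertices of degree two are those of $D$. Suppress them and apply Petersen's theorem. This gives disjoint even cycles which cover all vertices outside $D$.

By the girth of $G$, it therefore suffices to find a maximal colouring in which every component of $G[D]$ has at most $2500$ vertices.

A joint has four neighbours. Two of them, its *mates*, are attached by monochromatic edges. The other two, its *guards*, lie outside $D$. Changing the colours of both ends of the joint keeps the colouring maximal. It removes the mates from $D$ and adds the guards.

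Say that two joints *conflict* if they are at distance at most four, or if each has a guard adjacent to an end of the same path component of $G[D]$. A joint conflicts with at most $60$ others in the first way and at most $32$ in the second.

In each component of $G[D]$, form blocks of $200$ consecutive joints, leaving fewer than $200$ joints over. By (a), we can select one joint from every block with no conflicts. Recolour all selected joints, and let $D'$ be the new version of $D$.

Removing the mates of the selected joints cuts $G[D]$ into *segments* of at most $1200$ vertices. The selected joints are among them. The graph $G[D']$ consists of the segments and the guards of the selected joints, and its maximum degree is at most two.

A guard is adjacent in $G[D']$ to its own joint and to at most one other vertex $z$. By the girth and the absence of conflicts, $z$ is not a guard and does not lie on a selected joint. So $z$ is an end of a segment. For the same reasons, $z$ is not adjacent to a mate of a selected joint. Hence it is an end of a path component of $G[D]$.

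It follows that no segment is adjacent to guards of two different selected joints. So a component of $G[D']$ contains at most one selected joint, its two guards, and two further segments. It has at most $2404$ vertices. $\square$

A fragment supplies only one link, so the links must be chosen with some care.

*Lemma 5.* The links of the frame in Lemma 4 can be chosen so that the link graph is robust and twisted.

*Proof.* A fragment has at most $2502$ leaves, and so at most $t=\binom{2502}{2}$ links. Put $d=2001$ and $\ell=15\cdot10^{13}$. Then $\ell\ge10td(d+1)$ and $3\ell^2<k$.

Partition the vertices of each cycle of $F$ into paths, the *arcs*, each with between $\ell$ and $2\ell$ vertices. Let $R$ be the simple graph on the arcs in which two arcs are adjacent when an edge of $F$ or any link joins them. By the girth of $G$, there are more than $\ell$ arcs.

We claim that $R$ is $\ell$-connected. Suppose that deleting fewer than $\ell$ arcs leaves at least two components. For each component, take the vertices of its arcs together with the inner vertices of all fragments which meet those arcs.

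These sets are disjoint and induce connected subgraphs of $G$. All edges leaving such a set end on deleted arcs, so there are fewer than $\ell(2\ell+2)<k$ of them. Hence one of the sets, $X$, induces a tree.

Exactly $|X|+2>\ell$ edges leave $X$, so two of them end on the same arc. This gives a cycle of length at most $|X|+2\ell<3\ell^2$, a contradiction.

Assign every edge of $R$ to an edge of $F$ or a fragment which gives rise to it. By (b) and (c), there is a $2001$-connected spanning subgraph $R_0$ of $R$ in which at most one edge is assigned to each fragment. Choose the corresponding link in each fragment that is used, and an arbitrary link in every other fragment.

Let $G^\circ$ be $F$ together with one edge between the ends of each chosen link. We want $G^\circ$ not to be bipartite. If $F$ is spanning, then $G^\circ=G$, and this holds by Lemma 4.

Otherwise, take a fragment with at least three leaves. Discard its link, and delete its edge from $R_0$ if it has one. Then $R_0$ is still $2000$-connected, and the rest of $G^\circ$ is connected. If the rest is bipartite, then two leaves of the fragment lie in the same colour class, and we choose the link between them. If not, we choose any link.

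Every arc contains at least $1998$ ends of chosen links. So the link graph $J$ is defined and connected, and $n\ge4000$.

Consider a cut of $J$ with fewer than $2000$ edges. Each of its edges is a path of $F$, and we delete one edge from each such path. This separates the union of $F$ and the chosen links into two sides.

For each deleted edge, discard an arc containing one of its ends. The remaining arcs are intact and still connected in $R_0$, so they all lie on one side. The other side has fewer than $4000\ell$ vertices on $F$, and hence fewer than $2501\cdot4000\ell<k$ vertices in all. It contains no cycle, and so neither does the corresponding side of $J$. Thus $J$ is robust.

Lastly, let $C$ be an odd cycle of $G^\circ$, with $j$ edges outside $F$. Its edges in $F$ determine an element of the cycle space of $J$, with image $r\in\Lambda$. We have $r_m\in\{x,y\}$ at the $j$ links used by $C$, and $r_m\in\{0,f\}$ at all others.

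Read the labels of the edges of $F$ around $C$. They change $|C|-2j$ times between adjacent edges, and once more across each link with $r_m=y$. The total number of changes is even. So the number of links with $r_m=y$ is odd, that is, $q(r)=1$. Thus $J$ is twisted. $\square$

Lemmas 4 and 5 give a robust twisted link graph. Lemma 3 gives it two complementary Euler tours, and Lemma 1 lifts them to the prism.

*Theorem 1.* The prism over every cyclically $10^{29}$-edge-connected cubic graph has a Hamiltonian decomposition.

## 4. Three-Edge-Colourable Graphs

The size of the constant in Theorem 1 comes from Lemma 5. A three-edge-colouring supplies a frame for which there is almost nothing to choose.

*Theorem 2.* The prism over every cyclically $2004$-edge-connected three-edge-colourable cubic graph has a Hamiltonian decomposition.

*Proof.* Suppose first that $G$ is not bipartite. Let $F$ be the union of two colour classes. The links are the edges of the third class, and $J$ is obtained by contracting them.

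Every cut of $J$ is a cut of $G$, and $n\ge4000$ by the girth of $G$. So $J$ is robust. Since $G^\circ=G$ is not bipartite, the last part of the proof of Lemma 5 shows that $J$ is twisted.

Suppose next that $G$ is bipartite, and take the frame from the first paragraph of the proof of Lemma 4. Exactly one fragment has inner vertices, and it has between three and six leaves.

Deleting these inner vertices leaves $G$ connected, as otherwise at most six edges would separate two cycles of $F$. Choose the link of this fragment between two leaves in the same colour class of $G$. Then $G^\circ$ is not bipartite, and so $J$ is twisted.

Given a cut of $J$, put all inner vertices of the fragment on the side of its link. This yields a cut of $G$ with at most four more edges. Again $n\ge4000$ by the girth, and so $J$ is robust.

In both cases, Lemmas 3 and 1 complete the proof. $\square$

Every bipartite cubic graph is three-edge-colourable, which gives a non-planar counterpart of the bipartite theorem of [CKRR].

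*Corollary.* The prism over every cyclically $2004$-edge-connected bipartite cubic graph has a Hamiltonian decomposition.
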